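# The Noether–Lefschetz theorem for Fano threefolds in positive characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that an anti-canonically embedded Fano threefold of characteristic $p\geq 5$ has the same Picard group as its geometric generic hyperplane section. For intersections of quadrics $p\geq 3$ suffices. For anti-canonical double covers $p\geq 7$ suffices, with the same exception as over $\mathbb C$. All three bounds are optimal.

## 1. Introduction

The geometry of a Fano threefold $X$ is usually studied through the K3 surfaces in $|-K_X|$. Over $\mathbb C$, if $-K_X$ is very ample, Moishezon's form of the Noether–Lefschetz theorem says that a very general member has the same Picard group as $X$ [Moi67]. Its proof uses Hodge theory.

In positive characteristic, Tanaka replaces the very general member by the generic member $S$, a surface over the function field $\kappa$ of $|-K_X|$ [Tan-I]. He uses the equality $\rho(S)=\rho(X)$ over $\kappa$, which does not control the divisors that appear over $\overline\kappa$. For prime Fano threefolds of genus at least $8$, he later proved that the smooth members are Brill–Noether general [Tan26]. The Noether–Lefschetz theorems of Deligne [SGA7, XIX] and Ji [Ji] hold in positive characteristic, but they concern generic complete intersections in projective space and multiples of a very ample divisor, respectively.

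Our main result determines the geometric Picard group of $S$.

**Theorem 1.1.** *Let $X$ be a smooth Fano threefold over an algebraically closed field $k$ of characteristic $p>0$. Assume one of the following.*

1. *$p\geq 7$, $|-K_X|$ is base point free, and $\varphi_{|-K_X|}$ is not a double cover of a smooth quadric.*
2. *$p\geq 5$ and $|-K_X|$ is very ample.*
3. *$p\geq 3$, $|-K_X|$ is very ample, and the anti-canonical image is a scheme-theoretic intersection of quadrics.*

*Then the geometric generic member $\overline S$ of $|-K_X|$ is a smooth K3 surface, and the restriction map $\operatorname{Pic}X\to\operatorname{Pic}\overline S$ is an isomorphism.*

The exception in (1) is needed in every characteristic, because $\overline S$ is then a double cover of $\mathbb P^1\times\mathbb P^1$. If $\rho(X)=1$, then base point freeness is automatic. Moreover, (3) applies to every prime Fano threefold of genus at least $5$ in odd characteristic [Tan-I, Theorems 1.1 and 1.2].

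**Theorem 1.2.** *None of the three bounds on $p$ in Theorem 1.1 can be lowered.*

The failures in small characteristic disappear under deformation.

**Theorem 1.3.** *Let $X\subset\mathbb P^{g+1}$ be an anti-canonically embedded Fano threefold in any characteristic $p>0$. Then $[X]$ lies on a unique irreducible component of the Hilbert scheme. The threefold corresponding to the geometric generic point of this component satisfies the conclusion of Theorem 1.1.*

**Remark 1.4.** These results complement the classification of Fano threefolds and are narrower in scope. We do not classify the counterexamples for $p\leq5$, and we do not treat the case when $|-K_X|$ has base points.

### 1.1. Overview of the proofs and contents

As in Deligne's argument [SGA7, XIX], we combine monodromy with an obstruction from lattice theory.

**1.1.1. Nodal members.** The main step is to find a member of $|-K_X|$ with exactly one node (Section 3). The usual remedy for an inseparable conormal map is a Veronese re-embedding, but this would change the linear system. We show instead that, when the equations have degree less than $p$, inseparability produces a line $\ell\subset X$ on which the twisted conormal bundle of $X$ is a Frobenius pullback. This bundle has degree $-3$, which leads to a contradiction.

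**1.1.2. Supersingular members.** If $\overline S$ has an extra divisor class, then irreducibility of the monodromy forces $\rho(\overline S)=22$. A node would then give a reflection of the Néron–Severi lattice fixing an ample class. We rule out this reflection by Artin's description of the discriminant group (Section 4).

Section 5 contains the proofs of the main theorems.

## 2. Preliminaries

### 2.1. Notation

1. We work over an algebraically closed field $k$ of characteristic $p>0$.
2. A *Fano threefold* is a smooth projective threefold $X$ with $-K_X$ ample. Its genus is $g:=\frac12(-K_X)^3+1$.
3. We write $\kappa$ for the function field of $|-K_X|$, $S$ for the generic member, and $\overline S:=S\times_\kappa\overline\kappa$.
4. A surface is *one-nodal* if it has exactly one singular point and this point is an ordinary double point.
5. For a smooth subvariety $Z\subset\mathbb P^N$, we write $N_Z$ for its normal bundle.
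6. We use $l$ for a prime different from $p$, and $\ell$ for a line.

### 2.2. Fano threefolds

**Theorem 2.1** ([Tan-I, Theorems 2.4, 2.15, 2.23, 6.2, 6.5, Corollaries 2.24, 4.5, Lemma 6.1]). *Let $X$ be a Fano threefold such that $|-K_X|$ is base point free. Let $\varphi:X\to Y\subset\mathbb P^{g+1}$ be the induced morphism onto its image.*

1. *$\operatorname{Pic}X$ is free of finite rank, $H^3(X,\mathcal O_X)=0$, and $H^i(X,mK_X)=0$ for $i\in\{1,2\}$ and $m\in\mathbb Z$.*
2. *Either $\varphi$ is a projectively normal embedding, or it is a double cover.*
3. *In the latter case, one of the following holds:*
   - *$Y$ is $\mathbb P^3$, a smooth quadric, or a smooth rational normal scroll;*
   - *$X$ is a sextic in $\mathbb P(1,1,1,2,3)$ and $Y=\mathbb P(1,1,1,2)\subset\mathbb P^6$.*

By (1) and adjunction, every smooth member of $|-K_X|$ is a K3 surface.

**Theorem 2.2** ([KT], [Tan-IV]). *Let $X$ be a Fano threefold.*

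1. *$H^j(X,\Omega^i_X\otimes A^{-1})=0$ if $A$ is ample and $i+j<3$.*
2. *$H^0(X,\Omega^1_X)=H^0(X,\Omega_X^2)=0$ and $h^1(X,\Omega_X^1)=b_2(X)=\rho(X)\leq10$.*

**Lemma 2.3.** *An anti-canonically embedded Fano threefold is defined by equations of degree at most $4$.*

*Proof.* Projective normality gives $H^1(\mathcal I_X(3))=0$. For $i\geq2$, both $H^{i-1}(\mathcal O_X(4-i))$ and $H^i(\mathcal O_{\mathbb P^{g+1}}(4-i))$ vanish. Hence $\mathcal I_X$ is $4$-regular. ∎

**Lemma 2.4.** *Let $X$ be as in Theorem 2.1 and let $T\in|-K_X|$ be smooth. Then $\operatorname{Pic}X\to\operatorname{Pic}T$ is injective with torsion-free cokernel.*

*Proof.* Both groups are free of finite rank, so it suffices to prove injectivity modulo every prime. For $l\neq p$, this follows from the Kummer sequence and the weak Lefschetz theorem.

Let $A$ be a line bundle such that $A|_T$ is divisible by $p$. Then $c_1(A|_T)=0$ in $H^1(T,\Omega_T^1)$. We have $H^1(X,\Omega^1_X(-T))=0$ by Theorem 2.2, and $H^1(T,\mathcal O_T(-T))=0$ by Theorem 2.1. Thus both maps
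$$H^1(X,\Omega_X^1)\to H^1(T,\Omega_X^1|_T)\to H^1(T,\Omega_T^1)$$
are injective. Hence $c_1(A)=0$, and $A$ has a connection.

The curvature of this connection vanishes because $H^0(\Omega_X^2)=0$. Its $p$-curvature is the Frobenius pullback of a global $1$-form, so it vanishes too. By Cartier descent, $A$ is divisible by $p$. ∎

### 2.3. Monodromy and K3 surfaces

We use the following known results.

**(2.5) Radon transform** ([Bry86], [KW01, Chapter IV]). Let $\mathcal K$ be a simple perverse $\overline{\mathbb Q}_l$-sheaf of geometric origin on $\mathbb P^N$, and let $\overline H$ be the geometric generic hyperplane. Then the cokernel of
$$H^{-1}(\mathbb P^N,\mathcal K)\to H^{-1}(\overline H,\mathcal K|_{\overline H})$$
is zero or irreducible under the absolute Galois group of the function field of $(\mathbb P^N)^\vee$.

**(2.6) Picard–Lefschetz formula** ([SGA7, XV], [Del74, Section 4]). Assume $p\neq2$. Let $\mathcal T\to\operatorname{Spec}k[[t]]$ be a proper flat family of surfaces with regular total space and one-nodal special fibre. Then some element of the inertia group acts on $H^2(\mathcal T_{\overline\eta},\mathbb Q_l(1))$ as the reflection in a class $\delta$ with $\delta^2=-2$.

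**(2.7) Supersingular K3 surfaces** ([Art74], [Ogu79], [RS81]). If a K3 surface has Néron–Severi lattice $\Lambda$ of rank $22$, then $p\Lambda^\vee\subset\Lambda$. Such surfaces form a locus of dimension at most $9$ in each moduli space of polarised K3 surfaces.

## 3. Existence of nodal members

In this section we assume $p\neq2$.

### 3.1. Conormal varieties

Let $Z\subsetneq\mathbb P^N$ be a smooth projective variety of dimension $n$. Set
$$\mathcal N_Z:=\{(x,\xi)\in Z\times(\mathbb P^N)^\vee\mid \xi\text{ is tangent to }Z\text{ at }x\}.$$
This is a $\mathbb P^{N-n-1}$-bundle over $Z$. Let $\gamma:\mathcal N_Z\to(\mathbb P^N)^\vee$ be the projection and $Z^\vee$ its image.

The fibre $\gamma^{-1}(\xi)$ is defined by a local equation of $Z\cap\xi$ and its partial derivatives. Therefore $\operatorname{Ker}d\gamma_{(x,\xi)}$ is the radical $R_{x,\xi}\subset T_xZ$ of the Hessian of this equation. Let $r$ be its dimension at a general point.

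**Lemma 3.1.**

1. *If $r=0$, then $\gamma$ is birational onto the hypersurface $Z^\vee$, and a general tangent hyperplane is tangent at exactly one point, with non-degenerate Hessian. If moreover $n>0$, then $Z^\vee$ is not a hyperplane.*
2. *Suppose that $Z$ is set-theoretically defined by equations of degree less than $p$. Then, for general $(x,\xi)\in\mathcal N_Z$, the $r$-plane through $x$ with tangent space $R_{x,\xi}$ is contained in $Z$.*

Assertion (1) is classical (cf. [SGA7, XVII]). We prove both assertions together.

*Proof.* Set $L:=K(\mathcal N_Z)$. Represent the generic point by vectors $x,\xi\in L^{N+1}$, normalised so that $x_0=1$ and one coordinate of $\xi$ is $1$. Set
$$\mathcal D:=\{D\in\operatorname{Der}_k(L)\mid D\xi=0\},$$
$$W:=\Big\{y\in L^{N+1}\ \Big|\ \sum y_i\xi_i=0\ \text{ and }\ \sum y_i\,d\xi_i=0\text{ in }\Omega_{L/k}\Big\}.$$

We have $\dim_L\mathcal D=r$, and the $d\xi_i$ span a space of dimension $N-1-r$. The first equation for $W$ is independent of the others, since one $\xi_i$ equals $1$. Hence $\dim_LW=r+1$. The relations $\sum x_i\xi_i=0$ and $\sum\xi_i\,dx_i=0$ show that $x\in W$.

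Let us prove (1). Here $L/K(Z^\vee)$ is finite and separable, so the equations for $W=Lx$ are defined over $K(Z^\vee)$. Thus $x$ is rational over $K(Z^\vee)$, and $\gamma$ is birational onto its image. As $\gamma$ is proper, its fibre over a general point of $Z^\vee$ is a single point. If $Z^\vee$ were the hyperplane dual to a point $v$, then $v\in W$. This would make $x$ constant, which is impossible for $n>0$.

Let us prove (2). For $D\in\mathcal D$, the Lie derivative along $D$ kills $\xi_i$ and $d\xi_i$. Applying it to the equations for $W$ gives $D(W)\subset W$. The map $D\mapsto Dx$ is injective and $Dx_0=0$, so
$$W=Lx\oplus\mathcal Dx.$$
After renumbering the coordinates, choose a basis $D_1,\dots,D_r$ of $\mathcal D$ with $D_ix_j=\delta_{ij}$ for $1\leq i,j\leq r$. Set $e_i:=D_ix$.

An element of $W$ is determined by its coordinates of index $0,\dots,r$. These coordinates vanish for $D_je_i\in W$, so $D_je_i=0$ for all $i,j$.

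Let $G$ be a form of degree less than $p$ vanishing on $Z$. Since $D_je_i=0$, Taylor's formula reads
$$G\Big(x+\sum_it_ie_i\Big)=\sum_{|\alpha|\leq\deg G}\frac{t^\alpha}{\alpha!}\,D^\alpha\big(G(x)\big).$$
All the factorials are invertible, and the right hand side is zero because $G(x)=0$. The $e_i$ span the radical at the generic point, so (2) follows. ∎

**Proposition 3.2.** *Assume that*

1. *$Z$ is set-theoretically defined by equations of degree less than $p$,*
2. *the Hilbert scheme of lines on $Z$ has dimension at most $n-1$, and*
3. *$r>0$.*

*Then there is a line $\ell$, belonging to an irreducible family which covers $Z$, such that*
$$N_Z^\vee(1)|_\ell\simeq\bigoplus_i\mathcal O_\ell(-pa_i)\qquad\text{with } a_i\in\mathbb Z_{\geq0}.$$

*Proof.* **Step 1.** *There is a line $\ell$ in a covering family such that $T_x\ell\subset R_{x,\xi}$ for all $(x,\xi)\in\mathcal N_Z|_\ell$.*

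Consider the closed set of triples $(\ell,x,\xi)$ with $x\in\ell\subset Z$, $(x,\xi)\in\mathcal N_Z$ and $T_x\ell\subset R_{x,\xi}$. By Lemma 3.1(2), it has an irreducible component $I$ dominating $\mathcal N_Z$. In particular, $\dim I\geq N-1$.

The image of $I$ in the Hilbert scheme is a covering family of dimension at most $n-1$. The fibre of $I$ over a line $\ell$ of this family therefore has dimension at least $N-n$. It is closed in the irreducible variety $\mathcal N_Z|_\ell$, which has dimension $N-n$. Hence the two coincide.

**Step 2.** *The bundle $E:=N_Z^\vee(1)|_\ell$ is a Frobenius pullback.*

Let $U$ be the space of linear forms vanishing on $\ell$. The conormal sequence is
$$0\to E\to U\otimes\mathcal O_\ell\to N_{\ell/Z}^\vee(1)\to0.\tag{3.2.1}$$
Write $s_\xi$ for the section of $N^\vee_{\ell/Z}(1)$ defined by $\xi\in U$.

Choose local coordinates $(t,y_1,\dots,y_{n-1})$ on $Z$ at $x\in\ell$ such that $\ell=\{y=0\}$. Locally,
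$$\xi=\sum b_i(t)y_i+O(y^2),\qquad s_\xi=(b_i(t))_i.$$
If $\xi$ belongs to the fibre of $E$ at $x$, then $b_i(0)=0$. Step 1 gives $b_i'(0)=0$ as well. Thus $s_\xi$ vanishes to order at least two at $x$.

Fix a basis $(\xi_j)$ of $U$, and let $e=\sum c_j(t)\xi_j$ be a local section of $E$. Then $\sum c_js_{\xi_j}=0$. The preceding paragraph, applied at each point, gives $\sum c_js'_{\xi_j}=0$. Differentiating the first identity, we obtain $\sum c'_js_{\xi_j}=0$.

Hence $E$ is preserved by the trivial connection on $U\otimes\mathcal O_\ell$. By Cartier descent, $E$ is the Frobenius pullback of a subbundle of a trivial bundle. This gives the required splitting type. ∎

### 3.2. The very ample case

**Proposition 3.3.** *Under assumption (2) or (3) of Theorem 1.1, $|-K_X|$ has a one-nodal member.*

*Proof.* By Lemma 3.1(1), it suffices to show that $r=0$ for $X\subset\mathbb P^{g+1}$. Suppose that $r>0$.

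The equations of $X$ have degree less than $p$, by Lemma 2.3 in case (2) and by assumption in case (3). For a line $\ell\subset X$, adjunction gives $\deg N_{\ell/X}=-1$. Since $N^\vee_{\ell/X}(1)$ is globally generated,
$$N_{\ell/X}\simeq\mathcal O\oplus\mathcal O(-1)\quad\text{or}\quad\mathcal O(1)\oplus\mathcal O(-2).$$
Thus $h^0(N_{\ell/X})\leq2$, and Proposition 3.2 applies.

For the line obtained there, (3.2.1) gives $p\sum a_i=3$. Hence $p=3$, and $N_X^\vee(2)|_\ell$ has a summand $\mathcal O(-2)$. When $p=3$, however, $X$ is an intersection of quadrics, so $N_X^\vee(2)$ is globally generated. This is a contradiction. ∎

### 3.3. Double covers

**Proposition 3.4.** *Under assumption (1) of Theorem 1.1, $|-K_X|$ has a one-nodal member.*

*Proof.* By Proposition 3.3, we may assume that $\varphi:X\to Y$ is a double cover. Let $B\subset Y$ be its branch divisor and $H$ the hyperplane class. By Theorem 2.1, there are three cases.

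(a) $Y=\mathbb P^3$ and $B$ is a sextic.

(b) $Y$ is a smooth scroll of degree $d\geq3$, with fibre $F\simeq\mathbb P^2$. Then $K_Y\sim-3H+(d-2)F$ and $B\sim-2(K_Y+H)$. Hence $6H-B\sim2H+2(d-2)F$ is base point free.

(c) $Y=\mathbb P(1,1,1,2)$. Completing the square, we can write $X=\{w^2=f_6\}$. Then $B=\{f_6=0\}$ is a cubic section of $Y\subset\mathbb P^6$. It avoids the vertex because $X$ is smooth.

In all cases $B$ is smooth, since $X$ is, and $B$ is not a plane. It is also connected. In (a) and (c) this follows from ampleness. In (b), $B$ has a horizontal component, and such a component meets every other prime divisor inside some fibre. Since $Y$ is projectively normal and is either $\mathbb P^3$ or an intersection of quadrics, $B$ is defined by equations of degree at most $6<p$.

We claim that $r=0$ for $B$. Suppose not. A surface other than a plane carries at most a one-dimensional family of lines, so Proposition 3.2 applies. The resulting line $\ell$ moves, so $\ell^2\geq0$. If $\ell^2>0$, it would deform in a family of dimension at least two. Hence $\ell^2=0$, and (3.2.1) gives $p\sum a_i=1$. This is impossible, which proves the claim.

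By Lemma 3.1(1), $B^\vee$ is a hypersurface other than a hyperplane. For general $\xi\in B^\vee$, the curve $B\cap\xi$ has exactly one singular point, a node.

We next check that $Y\cap\xi$ is a smooth surface in the smooth locus of $Y$. This is clear in (a). In (b), a hyperplane section is singular only if it contains a fibre, and such hyperplanes form a set of codimension at least two. In (c), it suffices that $\xi$ avoids the vertex, which holds because $B^\vee$ is not a hyperplane.

Therefore $\varphi^{-1}(\xi)$ is a double cover of a smooth surface, branched along a curve with exactly one node. It is one-nodal. ∎

## 4. Supersingular members

### 4.1. Nodal degenerations

**Proposition 4.1.** *Assume $p\neq2$. Let $\mathcal T\to\operatorname{Spec}k[[t]]$ be a projective flat family with regular total space and one-nodal special fibre. If the geometric generic fibre $T$ is a smooth K3 surface, then $\rho(T)\neq22$.*

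*Proof.* Suppose that $\Lambda:=\operatorname{NS}(T)$ has rank $22$. Choose an odd prime $l\neq p$ such that $p$ is not a square modulo $l$. We have
$$\Lambda\otimes\mathbb Q_l=H^2(T,\mathbb Q_l(1)).$$

By (2.6), an element $w$ of the inertia group acts as the reflection in a class $\delta$ with $\delta^2=-2$. This element preserves $\Lambda$ and fixes an ample class $h$. Let $v\in\Lambda$ be a primitive vector spanning its $(-1)$-eigenspace. Then $v\cdot h=0$, so $v^2$ is a negative even integer.

For $x\in\Lambda$, we have
$$x-w(x)=\frac{2(x\cdot v)}{v^2}\,v\in\Lambda .$$
Since $v$ is primitive, $2v/v^2\in\Lambda^\vee$. By (2.7), $2pv/v^2\in\Lambda$. Thus $v^2$ divides $2p$, and $v^2\in\{-2,-2p\}$.

If $v^2=-2$, then $v$ or $-v$ is effective by the Riemann–Roch theorem. This contradicts $v\cdot h=0$.

If $v^2=-2p$, write $v=c\delta$ with $c\in\mathbb Q_l$. Then $c^2=p$, contrary to the choice of $l$. ∎

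### 4.2. A dichotomy

**Proposition 4.2.** *Let $X$ be a Fano threefold such that $\overline S$ is smooth. Assume either that $-K_X$ is very ample, with $p$ arbitrary, or that assumption (1) of Theorem 1.1 holds. Then either $\operatorname{Pic}X\to\operatorname{Pic}\overline S$ is an isomorphism, or $\rho(\overline S)=22$.*

*Proof.* Set
$$V:=\operatorname{Coker}\big(H^2(X,\overline{\mathbb Q}_l)\to H^2(\overline S,\overline{\mathbb Q}_l)\big).$$
We first show that $V$ is an irreducible Galois representation. In the very ample case, apply (2.5) to $\overline{\mathbb Q}_{l,X}[3]$.

Now let $\varphi:X\to Y$ be a double cover. As $X$ is smooth and $\varphi$ is finite, the covering involution gives a decomposition
$$\varphi_*\overline{\mathbb Q}_l[3]=\mathcal K^+\oplus\mathcal K^-$$
into intermediate extensions of local systems of rank one. Accordingly, $V=V^+\oplus V^-$.

The space $V^+$ is the cokernel of the restriction from $H^2(Y)$ to the second cohomology of the geometric generic hyperplane section of $Y$. This section is $\mathbb P^2$ in cases (a) and (c) of Proposition 3.4. In case (b) it is a ruled surface whose second cohomology is spanned by $H$ and $F$. Thus $V^+=0$, and (2.5) applied to $\mathcal K^-$ proves irreducibility.

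Suppose that $\operatorname{Pic}X\to\operatorname{Pic}\overline S$ is not an isomorphism. We have $\operatorname{Pic}X=\operatorname{Pic}X_{\overline\kappa}$, so Lemma 2.4 over $\overline\kappa$ gives $\rho(\overline S)>\rho(X)=b_2(X)$. The divisor classes therefore span a non-zero Galois-stable subspace of $V$, hence all of $V$. They also span $H^2(X,\overline{\mathbb Q}_l)$. It follows that $\rho(\overline S)=b_2(\overline S)=22$. ∎

## 5. Proofs of the main theorems

### 5.1. The Noether–Lefschetz theorem

*Proof of Theorem 1.1.* By Propositions 3.3 and 3.4, there is a one-nodal member $\{s_0=0\}\in|-K_X|$. Choose $s_1\in H^0(X,-K_X)$ which does not vanish at the node, and set
$$\mathcal T:=\{s_0+ts_1=0\}\subset X\times_k\operatorname{Spec}k[[t]].$$

The scheme $\mathcal T$ is regular. Near the node, the family is given by the function $t=-s_0/s_1$, which has a non-degenerate and hence isolated critical point there. The family is smooth at all other points of the special fibre. By properness, the generic fibre is smooth.

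In particular, the open set of smooth members of $|-K_X|$ is non-empty, and $\overline S$ is a smooth K3 surface. The Picard number does not decrease under specialisation, so Proposition 4.1 gives
$$\rho(\overline S)\leq\rho(\mathcal T_{\overline\eta})<22.$$
The theorem now follows from Proposition 4.2. ∎

### 5.2. Optimality

We use a standard consequence of Lang's theorem. Over an algebraically closed field of characteristic $p$, a form $\sum a_{ij}x_ix_j^p$ with invertible matrix $(a_{ij})$ is linearly equivalent to $\sum x_i^{p+1}$. In particular, the restriction of a Fermat form of degree $p+1$ to the geometric generic hyperplane is again a Fermat form.

**Example 5.1** ($p=5$). Let $X$ be the smooth sextic double solid
$$w^2=x_0^6+x_1^6+x_2^6+x_3^6.$$
Then $\rho(X)=1$, and $\varphi_{|-K_X|}$ is a double cover of $\mathbb P^3$. The surface $\overline S$ is isomorphic to $w^2=x_0^6+x_1^6+x_2^6$. For $\zeta^6=-1$, it contains the smooth rational curve $\{x_0=\zeta x_1,\ w=x_2^3\}$. This curve has self-intersection $-2$, so $\rho(\overline S)>1$.

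**Example 5.2** ($p=3$). Let $X\subset\mathbb P^4$ be the Fermat quartic. Then $\overline S$ is the Fermat quartic surface, which contains a line. Hence $\rho(\overline S)>1=\rho(X)$.

**Example 5.3** ($p=2$). Let
$$X:=\{x_0y_0^2+x_1y_1^2+x_2y_2^2=0\}\subset\mathbb P^2\times\mathbb P^2.$$
This is a smooth Fano threefold with $\rho(X)=2$ and $-K_X=\mathcal O(2,1)|_X$, one of the wild conic bundles of [MS03]. The Segre–Veronese variety defined by $\mathcal O(2,1)$ is a projectively normal intersection of quadrics. Since $\mathcal O(4,2)(-X)=\mathcal O(3,0)$ is globally generated, $X$ is an intersection of quadrics too.

The surface $\overline S$ is smooth by Bertini's theorem. A general fibre of its first projection is the intersection of a double line with a line, and so is supported at one point. Thus $\overline S\to\mathbb P^2$ is generically purely inseparable, and $\overline S$ is unirational. By [Shi74], $\rho(\overline S)=22$.

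These three examples prove Theorem 1.2.

### 5.3. Generic Fano threefolds

The tangent space computation below is Beauville's [Bea04]. Theorem 2.2 makes it available in characteristic $p$.

*Proof of Theorem 1.3.* Theorem 2.2 and Serre duality give $H^2(X,T_X)=0$. The Euler sequence gives $H^1(X,T_{\mathbb P^{g+1}}|_X)=0$. Hence $H^1(X,N_X)=0$, and $H^0(X,N_X)\to H^1(X,T_X)$ is surjective. In particular, the Hilbert scheme is smooth at $[X]$.

Let $M$ be a smooth irreducible neighbourhood of $[X]$ parametrising anti-canonically embedded Fano threefolds. Let $M'\subset M\times(\mathbb P^{g+1})^\vee$ be the open set parametrising their smooth hyperplane sections.

At a point $(X,T)\in M'$, the exact sequence
$$H^0(T,N_{T/X})\to H^1(X,T_X(-\log T))\to H^1(X,T_X)$$
shows that the tangent space of $M'$ surjects onto $H^1(X,T_X(-\log T))$. Since $T_X(-T)\simeq\Omega^2_X$, we also have an exact sequence
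$$H^1(X,T_X(-\log T))\to H^1(T,T_T)\to H^2(X,\Omega_X^2).$$
The last term has dimension $\rho(X)\leq10$. Thus the Kodaira–Spencer map of the family of K3 surfaces over $M'$ has rank at least $10$ at this point, and hence at the generic point.

The image of $M'$ in the moduli space therefore has dimension at least $10$. By (2.7), the geometric generic fibre over $M'$ does not have Picard number $22$. The theorem follows by applying Proposition 4.2 to the geometric generic threefold over $M$. ∎
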